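\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\BL}{{\rm BMO}_L}
\newcommand{\KL}{{\mathcal K}_L}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\emb}{\hookrightarrow}

\begin{document}

\title[Classical BMO and BMO spaces associated with operators]
{Necessary and sufficient conditions for the comparison of the classical BMO
with the BMO spaces associated with operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it 2020 Mathematics Subject Classification:} 42B35, 42B30, 47D06, 58J35.}
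\thanks{{\it Key words and phrases:} BMO space, Hardy space, semigroup,
Gaussian bounds, Davies--Gaffney estimates, H\"older continuity,
Poincar\'e inequality.}

\begin{abstract}
Let $L$ generate a bounded analytic semigroup with Gaussian upper bounds.
Deng, Duong, Sikora and Yan showed by examples that $\BL$ may be equal to,
larger than, smaller than, or not comparable with the classical BMO. We
determine which case occurs for every such $L$. The BMO seminorm is dominated
by that of $\BL$ exactly when the heat kernel satisfies a Dini condition, and
the two are equivalent exactly when the semigroup preserves constants and its
kernel satisfies a H\"older estimate in the first variable. The criteria extend
to metric measure spaces and to semigroups with no pointwise bounds. As an
application, the Hardy space of the Laplacian on a complete non-compact doubling
manifold is the Coifman--Weiss space if and only if the Poincar\'e inequality holds.
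\end{abstract}

\maketitle

\section{Introduction}

A locally integrable function $f$ on $\RR^n$ belongs to the space BMO of John
and Nirenberg \cite{JN} when the means of $|f-f_B|$ over balls $B$ are bounded,
$f_B$ being the mean of $f$ on $B$. Suppose that $e^{-tL}$ is a bounded analytic
semigroup on $L^2(\RR^n)$ with a kernel such that
\begin{equation}\label{gauss}
|p_t(x,y)|\le Ct^{-n/2}e^{-c|x-y|^2/t}.
\end{equation}
Duong and Yan \cite{DY1} introduced the space $\BL$ with the seminorm
$$
\|f\|_{\BL}=\sup_B\frac1{|B|}\int_B|f-e^{-r_B^2L}f|\,dx,
$$
where $r_B$ is the radius of $B$. This seminorm vanishes on the space $\KL$ of
functions fixed by the semigroup.

We write $\BMO\emb\BL$ if $\|f\|_{\BL}\le C\|f\|_{\BMO}$ for all $f\in L^2$, and
$\BL\emb\BMO$ if the opposite inequality holds for all $f\in L^2$. Testing on
$L^2$ avoids the null spaces of the two seminorms. Deng, Duong, Sikora and Yan
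\cite[Theorem 4.1]{DDSY} showed that all possible relations between the two spaces
occur. Their examples are Laplacians with Dirichlet or Neumann conditions on the
two sides of a hyperplane. For a general operator the following is known; see
\cite[Proposition 3.1]{Ma}, \cite{DY1} and \cite[Section 6]{DY2}.

\begin{prop}\label{known}
One has $\BMO\emb\BL$ if and only if
\begin{equation}\label{C}\tag{C}
e^{-tL}1=1\quad\text{for all }t>0.
\end{equation}
If both $L$ and $L^*$ satisfy \eqref{C} and $p_t(x,y)$ is sufficiently regular in
$x$ and in $y$, then $\BL$ and $\BMO$ coincide.
\end{prop}

Many sufficient conditions for identifying $\BL$, or the Hardy space $H^1_L$,
have been found. They concern Schr\"odinger operators \cite{DGMTZ}, manifolds with
a Poincar\'e inequality \cite{AMR}, H\"older continuous kernels \cite{DKKP}, and
kernels with two-sided Gaussian bounds, possibly after a Doob transform
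\cite{DP,PSY,PS}. The closest earlier result in the converse direction that we
know is due to Auscher and Egert \cite{AE}. For elliptic operators in divergence
form on $\RR^n$ they determine the range of $p$ in which $H^p_L=H^p$, and by
their Theorem 14.12 this range contains $p=1$ exactly when $L^*$ has a De Giorgi
type property. Their analysis uses the divergence structure, through the square
root and the Riesz transform of $L$.

In this paper we solve the comparison problem for all semigroups satisfying
\eqref{gauss}. We assume no differential structure, self-adjointness, positivity
or bounded functional calculus. Two conditions on the kernel are needed. The
first is that for some $0<\delta\le1$
\begin{equation}\label{H}\tag{H}
|p_t(x,y)-p_t(x',y)|\le C_H\Big(\frac{|x-x'|}{\sqrt t}\Big)^{\delta}t^{-n/2}
\quad\text{when }|x-x'|\le\sqrt t.
\end{equation}
The second, which is weaker, is
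\begin{equation}\label{D}\tag{D}
\sup_B\frac1{|B|^2}\int_B\int_B\int_{r_B^2}^\infty
\|p_t(x,\cdot)-p_t(x',\cdot)\|_{L^1}\frac{dt}t\,dx\,dx'<\infty.
\end{equation}
As usual, kernels may be modified on null sets.

\begin{theorem}\label{main}
Let $e^{-tL}$ be a bounded analytic semigroup on $L^2(\RR^n)$ satisfying
\eqref{gauss}.

{\rm (i)} $\BL\emb\BMO$ if and only if \eqref{D} holds. In that case
$$
\BL=\KL+\Big\{b\in\BMO:\ \sup_B\frac{|b_B|}{|B|}\int_B|1-e^{-r_B^2L}1|\,dx<\infty\Big\}.
$$

{\rm (ii)} Assume \eqref{C}. Then each of \eqref{D}, \eqref{H} and
$\BL\emb\BMO$ is equivalent to the equality of sets $\BL=\BMO+\KL$.

{\rm (iii)} Assume \eqref{C}. If $\|f\|_{\BMO}\le A\|f\|_{\BL}$ on $L^2$, where
$A\ge1$, then \eqref{H} holds with $\delta=c/A$ and $C_H=C$. Conversely, \eqref{H}
implies this inequality with $A=C(1+C_H)/\delta$. Here $c,C$ depend only on $n$
and on the Gaussian and analyticity constants.
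\end{theorem}

The four cases of \cite{DDSY} are therefore characterized as follows.

\smallskip
Case 1: both embeddings hold $\iff$ \eqref{C} and \eqref{H} hold;

Case 2: only $\BMO\emb\BL$ $\iff$ \eqref{C} holds and \eqref{H} fails;

Case 3: only $\BL\emb\BMO$ $\iff$ \eqref{D} holds and \eqref{C} fails;

Case 4: neither embedding holds $\iff$ \eqref{C} and \eqref{D} both fail.
\smallskip

The Gaussian bound is not needed for criteria of this kind. After the
preliminaries of Section 2, we characterize the embeddings in Section 3 and the
equivalence of the seminorms in Section 4, on metric measure spaces and under
$L^2$ off-diagonal estimates only. For self-adjoint $L$ the equivalence turns out
to \emph{imply} Gaussian bounds. Section 5 completes the proof of
Theorem~\ref{main}. In Section 6 we prove the converse of the theorem of Auscher,
McIntosh and Russ \cite{AMR}: on a doubling manifold, the equality $H^1_L=H^1$
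implies the Poincar\'e inequality. We also show by examples that no condition on
$L^*$ is needed in Case 1, and that \eqref{H} cannot replace \eqref{D} in Case 3.

The proof tests the embedding on lacunary sums $\sum_ke^{-t_kL}g_k$, which play
the role of the logarithm in the classical BMO. This shows that the oscillations
of the semigroup are summable over scales. One of them is then small, and when
\eqref{C} holds an iteration of Campanato's type gives power decay.

\section{Preliminaries}

\subsection{BMO on metric measure spaces}
Let $(X,d)$ be a metric space with a Borel regular measure $\mu$. We assume that
the open balls have finite positive measure $V(x,r)=\mu(B(x,r))$ and that, for some
$n,\kappa>0$,
\begin{equation}\label{vol}
C^{-1}(R/r)^\kappa\le\frac{V(x,R)}{V(x,r)}\le C(R/r)^n,\qquad 0<r\le R.
\end{equation}
The lower bound follows from the upper one when $X$ is connected and unbounded.
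We fix a point $o\in X$ and put $B_o=B(o,1)$. Let $(f,g)=\int f\bar g\,d\mu$ and
$$
\av f_B=\Big(\frac1{\mu(B)}\int_B|f|^2d\mu\Big)^{1/2},\qquad
\osc_Bf=\av{f-f_B}_B.
$$
We use the seminorm $\|f\|_{\BMO}=\sup_B\osc_Bf$. By the John--Nirenberg
inequality, any exponent in $[1,\infty)$ in place of $2$ gives an equivalent
seminorm \cite{CW}.

An \emph{atom} on $B$ is a function $a$ vanishing outside $B$ with $\int a\,d\mu=0$ and
$\|a\|_2\le\mu(B)^{-1/2}$. We call it \emph{bounded} if $|a|\le\mu(B)^{-1}$. The
supremum of $|(f,a)|$ over atoms on $B$ is $\osc_Bf$. The supremum over bounded
atoms is comparable to the mean of $|f-f_B|$ on $B$.

We shall work with the norms
$$
\|f\|_{x,\rho}=\sup_{R\ge\rho}\frac\rho R\,\av f_{B(x,R)}.
$$
They satisfy
\begin{equation}\label{triv}
\|f\|_{x,\rho}\le\|f\|_\infty,\qquad \|f\|_{x,\rho}\le V(x,\rho)^{-1/2}\|f\|_2 .
\end{equation}
By \eqref{vol}, comparable values of $\rho$ give comparable norms; this will be
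used without comment. Comparing means on successive balls gives
\begin{equation}\label{chain}
\av{f-f_B}_{2^iB}\le C\sum_{j=0}^i\osc_{2^jB}f.
\end{equation}
Since $\sum_{j\le i}2^j\le2^{i+1}$, it follows that
\begin{equation}\label{osc}
\|f-f_{B(x,\rho)}\|_{x,\rho}\le C\sup_{R\ge\rho}\frac\rho R\osc_{B(x,R)}f
\le C\|f\|_{\BMO}.
\end{equation}

Finally, let $\Lambda\ge1$ and suppose that $g$ vanishes outside $B=B(x_0,\Lambda s)$
and $\av g_B\le1$. Then
\begin{equation}\label{small}
\av g_{B(x,R)}\le C_\Lambda(s/R)^{\kappa/2}\qquad\text{for all }x\in X,\ R\ge s.
\end{equation}
Indeed, if $B(x,R)$ meets $B$, then $V(x,R)\ge c_\Lambda V(x_0,R)\ge
c'_\Lambda(R/s)^\kappa\mu(B)$.

\subsection{Semigroups}
Throughout, $P_t=e^{-tL}$ is a bounded analytic semigroup on $L^2(X)$, so that
$\|(tL)^mP_t\|_{2\to2}\le C_m$ for $m\ge0$. We always assume the Davies--Gaffney
estimate
\begin{equation}\label{DG}\tag{DG}
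\|\chi_EP_t\chi_F\|_{2\to2}\le Ce^{-c\,d(E,F)^2/t}
\end{equation}
for Borel sets $E,F$. By Schur's test it is a consequence of the Gaussian bound
\begin{equation}\label{G}\tag{G}
|p_t(x,y)|\le CV(x,\sqrt t)^{-1}e^{-c\,d(x,y)^2/t},
\end{equation}
which we assume only when we say so. Under \eqref{G}, the operators $P_t$ and $P_t^*$ are
uniformly bounded on $L^1$ and $L^\infty$.

The estimate \eqref{DG} also holds for $(tL)^mP_t$. To see this, let
$T(t)=\chi_EP_t\chi_F$. For $0<h\le t$, Taylor's formula gives
$$
\|T^{(m+1)}(t)\|\le h^{-1}\big(\|T^{(m)}(t)\|+\|T^{(m)}(t+h)\|\big)+Cht^{-m-2}.
$$
Now take $h=te^{-c\,d(E,F)^2/4t}$ and argue by induction on $m$. Splitting $f$ over
annuli, we obtain
\begin{equation}\label{off}
\av{(tL)^mP_tf}_{B(x,\rho)}\le C\sum_{j\ge1}e^{-c4^j}\av f_{B(x,2^j\rho)},
\qquad 0<t\le\rho^2.
\end{equation}

Let $\mathcal M$ be the space of all $f$ for which $\av f_{B(o,R)}$ grows at most
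polynomially as $R\to\infty$. On $\RR^n$ this is the class used in \cite{DDSY}.
By \eqref{off}, $P_t$ extends to a semigroup on $\mathcal M$. Moreover, if $f_i\to f$ in
$L^2_{\rm loc}$ with a uniform polynomial bound, then the same is true of
$P_tf_i\to P_tf$.

\begin{lemma}\label{basic}
{\rm (i)} If $0<t\le\rho^2$, then $\|(tL)^mP_tf\|_{x,\rho}\le C\|f\|_{x,\rho}$.

{\rm (ii)} If $0<s\le2t$, then
$\|(I-P_s)^mP_tf\|_{x,\sqrt t}\le C(s/t)^m\|f\|_{x,\sqrt t}$.

{\rm (iii)} Under \eqref{G}, for $0<s\le t$,
\begin{gather}
\|P_tf\|_{L^\infty(B(x,2\sqrt t))}\le C\|f\|_{x,\sqrt t},\qquad
\|P_tf\|_\infty\le C\sup_{y\in X}|f|_{B(y,\sqrt t)},\label{sup}\\
\|(I-P_s)P_tf\|_{L^\infty(B(x,\sqrt t))}\le C(s/t)\|f\|_{x,\sqrt t}.\label{sup2}
\end{gather}
\end{lemma}

\begin{proof}
For (i), apply \eqref{off} with each radius $R\ge\rho$. Part (ii) follows from (i) and
$$
(I-P_s)^mP_t=\int_{[0,s]^m}L^mP_{t+s_1+\dots+s_m}\,ds_1\cdots ds_m .
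$$
To get \eqref{sup}, integrate \eqref{G} over annuli; for the second inequality,
cover each annulus by balls of radius $\sqrt t$ with bounded overlap. For
\eqref{sup2}, write $(I-P_s)P_t=P_{t/2}(I-P_s)P_{t/2}$ and use \eqref{sup} and (ii).
\end{proof}

\subsection{BMO spaces associated with operators}
There are two customary definitions, and we treat them together.

\begin{definition}\label{def}
We fix parameters $(M,q)$ in one of two ways:

(I) \eqref{G} holds and $M=q=1$, as in \cite{DY1,DDSY};

(II) $M>n/4$ is an integer and $q=2$, as in \cite{HM,HLMMY}.

\noindent
Put $D_t=(I-P_t)^M$. The space $\BL$ consists of all $f\in\mathcal M$ for which
$$
\|f\|_{\BL}=\sup_B\Big(\frac1{\mu(B)}\int_B|D_{r_B^2}f|^qd\mu\Big)^{1/q}<\infty.
$$
We set $\KL=\{f\in\mathcal M:P_tf=f\text{ for all }t>0\}$, and use the symbol
$\emb$ as in the Introduction.
\end{definition}

Unless stated otherwise, $c$ and $C$ depend only on $M$ and on the constants in
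\eqref{vol}, in the analyticity bounds, and in \eqref{DG} or \eqref{G}.

A covering argument shows that
\begin{equation}\label{cover}
\frac1{\mu(B)}\int_B|D_tf|^qd\mu\le C\|f\|_{\BL}^q\qquad\text{if }r_B\ge\sqrt t/2.
\end{equation}
Combining this with \eqref{sup} in setting (I), and with Lemma~\ref{basic}(i) in
setting (II), we get
\begin{equation}\label{piece}
\|P_{t/2}D_tf\|_{x,\sqrt t}\le C\|f\|_{\BL}.
\end{equation}
There is also $\gamma>0$ such that
\begin{equation}\label{gain}
\av{D_{\rho^2}P_tg}_{B(x,\rho)}\le C(\rho/\sqrt t)^\gamma\|g\|_{x,\sqrt t},
\qquad \rho^2\le t.
\end{equation}
In setting (I) this is \eqref{sup2}, with $\gamma=2$. In setting (II) it follows from
Lemma~\ref{basic}(ii) and \eqref{vol}, with $\gamma=2M-n/2$.

\section{Embeddings between the classical BMO and $\BL$}

In this section and the next, either choice in Definition~\ref{def} is allowed.

\begin{theorem}\label{embed}
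{\rm (i)} $\BMO\emb\BL$ if and only if $D_t1=0$ for all $t>0$. In that case
$\|f\|_{\BL}\le C\|f\|_{\BMO}$ for all $f\in\BMO$.

{\rm (ii)} $\BL\emb\BMO$ if and only if there is $A'<\infty$ such that, for every ball
$B(x,r)$ and every atom $a$ on it,
\begin{equation}\label{D2}\tag{D$_2$}
\int_{r^2}^\infty V(x,\sqrt t)^{1/2}\|P_t^*a\|_2\,\frac{dt}t\le A'.
\end{equation}
If $A$ is the best constant of this embedding and $A'$ is the best constant in
\eqref{D2}, then $1+A$ and $1+A'$ are comparable.
\end{theorem}

Part (i) is essentially the first half of Proposition~\ref{known}. The proof of
(ii) rests on two lemmas. The first supplies the test functions.

\begin{lemma}\label{test}
Let $\Lambda\ge2$, $x_0\in X$, $r>0$ and $r_k=\Lambda^kr$. For $0\le k\le K$ let
$g_k$ vanish outside $B_k=B(x_0,\Lambda r_k)$ and satisfy $\av{g_k}_{B_k}\le1$. Then
$$
\Big\|\sum_{k=0}^KP_{r_k^2}g_k\Big\|_{\BL}\le C_\Lambda .
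$$
\end{lemma}

\begin{proof}
Fix $B=B(x,\rho)$. By \eqref{small}, $\|g_k\|_{x,s}\le C_\Lambda(r_k/s)^{\kappa/2}$
for $s\ge r_k$. If $r_k\le\rho$, Lemma~\ref{basic}(i) therefore gives
$\av{D_{\rho^2}P_{r_k^2}g_k}_B\le C_\Lambda(r_k/\rho)^{\kappa/2}$. If $r_k>\rho$, the
same quantity is at most $C_\Lambda(\rho/r_k)^\gamma$ by \eqref{gain}. It remains to sum two
geometric series.
\end{proof}

For an atom $a$ on $B(x,r)$ and $\rho>0$, define
\begin{align*}
w_a(\rho)&=\sup\big\{|(P_{\rho^2}g,a)|:\ \|g\|_{x,\rho}\le1\big\},\\
m_a(\rho)&=V(x,\rho)^{1/2}\|P_{\rho^2}^*a\|_2 .
\end{align*}
By \eqref{triv}, $m_a\le w_a$. By Lemma~\ref{basic}(i), $w_a(\rho)\le C$ for
$r/2\le\rho\le r$. The semigroup law and the same lemma give
\begin{equation}\label{mono}
w_a(\rho')\le C_\Lambda w_a(\rho),\qquad m_a(\rho')\le C_\Lambda m_a(\rho)
\qquad(\rho\le\rho'\le\Lambda\rho).
\end{equation}

From now on we fix $\Lambda=\max(2,2C_1)$, where $C_1$ is the constant of
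Lemma~\ref{basic}(i) for $m=0$. We write $r_k=\Lambda^kr$ and
$$
W_a=\sum_{k\ge0}w_a(r_k).
$$
Let $\ell_a(\rho)$ be the supremum of $|(P_{\rho^2}g,a)|$ over all $g$ which vanish
outside $B(x,\Lambda\rho)$ and satisfy $\av g_{B(x,\Lambda\rho)}\le1$. Clearly
$\ell_a\le Cm_a$. The second lemma shows that these local quantities control $W_a$.

\begin{lemma}\label{tails}
For every atom $a$ we have $W_a\le C+C\sum_{k\ge0}\ell_a(r_k)$.
\end{lemma}

\begin{proof}
Let $\|g\|_{x,\Lambda\rho}\le1$ and $u=P_{(\Lambda^2-1)\rho^2}g$. Then
$\|u\|_{x,\Lambda\rho}\le C_1$ and $P_{\Lambda^2\rho^2}g=P_{\rho^2}u$. Write
$u=u_1+u_2$, where $u_1=u\chi_{B(x,\Lambda\rho)}$. We have
$\av{u_1}_{B(x,\Lambda\rho)}\le C_1$ and
$$
\|u_2\|_{x,\rho}\le\sup_{R\ge\Lambda\rho}\frac\rho R\av u_{B(x,R)}
\le\frac{C_1}\Lambda\le\frac12.
$$
Hence $w_a(\Lambda\rho)\le C_1\ell_a(\rho)+\frac12w_a(\rho)$. Take $\rho=r_k$ and
sum over $0\le k<K$. All terms are finite by \eqref{mono}, so we may absorb the
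last sum:
$$
\frac12\sum_{k=0}^Kw_a(r_k)\le w_a(r)+C_1\sum_{k<K}\ell_a(r_k).
$$
Now let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{embed}]
(i) If $D_t1=0$ and $B=B(x,r)$, then $D_{r^2}f=D_{r^2}(f-f_B)$. The estimate
follows from Lemma~\ref{basic}(i) and \eqref{osc}.

For the converse let $\psi_k=\max\{0,\min\{1,2-2^{-k}d(o,\cdot)\}\}$. By the Lipschitz
bound and \eqref{small}, its oscillation on a ball of radius $\rho$ is at most
$C\min\{\rho/2^k,(2^k/\rho)^{\kappa/2}\}$. So $\varphi_J=J^{-1}\sum_{J<k\le2J}\psi_k$
belongs to $L^2$ and $\|\varphi_J\|_{\BMO}\le C/J$. Also $0\le\varphi_J\le1$ and
$\varphi_J=1$ on $B(o,2^J)$. Thus $D_t\varphi_J\to D_t1$ in $L^2_{\rm loc}$, and the
embedding gives $D_t1=0$.

(ii) We show that both conditions are equivalent to $W:=\sup_aW_a<\infty$, with
comparable constants. By \eqref{mono} and $m_a\le w_a$, the integral in \eqref{D2} is at
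most $CW_a$. Conversely, by \eqref{mono}, $\sum_{k\ge1}m_a(r_k)$ is at most $C$ times that
integral. So Lemma~\ref{tails} gives $W\le C(1+A')$.

Suppose that $\|f\|_{\BMO}\le A\|f\|_{\BL}$ on $L^2$, and let $a$ be an atom on
$B(x,r)$. Choose $g_k$ as in Lemma~\ref{test}, with $x_0=x$, so that
$(P_{r_k^2}g_k,a)$ is real and at least $\ell_a(r_k)/2$. Then
$f=\sum_{k\le K}P_{r_k^2}g_k$ is in $L^2$, and
$$
\sum_{k\le K}\ell_a(r_k)\le2(f,a)\le2\|f\|_{\BMO}\le CA.
$$
By Lemma~\ref{tails},
\begin{equation}\label{W}
W\le C(1+A).
\end{equation}

Finally suppose that $W<\infty$. Let $f\in L^2\cap\BL$, let $a$ be a bounded atom on
$B(x,r)$, and put $t_k=2^kr^2$. With the polynomial $\pi(z)=((1+z)^M-1)/z$ we have
$D_{2t}-D_t=P_t\pi(P_t)D_t$. Therefore
$$
D_{t_K}f=D_{r^2}f+\sum_{k=0}^{K-1}P_{t_k/2}g_k,\qquad
g_k=\pi(P_{t_k})P_{t_k/2}D_{t_k}f.
$$
By \eqref{piece} and Lemma~\ref{basic}(i), $\|g_k\|_{x,\sqrt{t_k/2}}\le C\|f\|_{\BL}$.
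Using \eqref{mono} we get
$$
|(D_{t_K}f,a)|\le\Big(1+C\sum_{k\ge0}w_a\big(\sqrt{t_k/2}\big)\Big)\|f\|_{\BL}
\le C(1+W)\|f\|_{\BL}.
$$
Since $w_a\le CW$ on $[r,\infty)$, we have
$\|P_t^*a\|_2\le CWV(x,\sqrt t)^{-1/2}\to0$ as $t\to\infty$. Hence
$(D_{t_K}f,a)\to(f,a)$. Taking the supremum over bounded atoms, we conclude that
$\|f\|_{\BMO}\le C(1+W)\|f\|_{\BL}$.
\end{proof}

\section{Equivalence of the seminorms and regularity of the semigroup}

We say that $L$ satisfies (H$_2$) if there are $C_H$ and $0<\delta\le1$ such that, for all
$g\in L^2$ and $t>0$, the function $P_tg$ has a representative with
\begin{equation}\label{H2}\tag{H$_2$}
|P_tg(x)-P_tg(x')|\le C_H\Big(\frac{d(x,x')}{\sqrt t}\Big)^\delta
\frac{\|g\|_2}{V(x,\sqrt t)^{1/2}}\quad\text{when }d(x,x')\le\sqrt t.
\end{equation}

\begin{theorem}\label{equal}
The following are equivalent:

{\rm (a)} the seminorms of $\BMO$ and $\BL$ are equivalent on $L^2$;

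{\rm (b)} \eqref{C} holds and $\BL\emb\BMO$;

{\rm (c)} \eqref{C} and \eqref{H2} hold.

\noindent
If {\rm (b)} holds with constant $A\ge1$, one can take $\delta=c/A$ in {\rm (c)}; in
setting {\rm (I)} one can also take $C_H=C$, independently of $A$. If {\rm (c)} holds,
one can take $A=C(1+C_H/\delta)$.
\end{theorem}

The main step is the following self-improvement from summability to power decay.
For $0<s\le1$ let
$$
\Phi(s)=\sup\big\{\osc_{B(x,s\sqrt t)}P_tg:\ x\in X,\ t>0,\ \|g\|_{x,\sqrt t}\le1\big\},
$$
and let $\Phi_0=1+\sup_s\Phi(s)$. Under (b), \eqref{W} and \eqref{mono} give
$\Phi_0\le CA$. Under \eqref{G} we have $\Phi_0\le C$ by \eqref{sup}.

\begin{prop}\label{iter}
Assume {\rm (b)} with constant $A\ge1$. Then $\Phi(s)\le4\Phi_0s^\delta$ for
$0<s\le1$, where $\delta=c/A$.
\end{prop}

\begin{proof}
Let $0<\delta\le1$, to be chosen below. Fix $0<\sigma<1$ and put
$$
N=\max\Big\{1,\ \sup_{\sigma\le s\le1}s^{-\delta}\Phi(s)\Big\}<\infty.
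$$
Let $\|g\|_{x,\sqrt t}\le1$ and $\sigma\sqrt t\le\rho\le\sqrt t/2$. Set
$t'=t-\rho^2$ and $u=P_{t'}g$. We claim that
\begin{equation}\label{claim}
\|u-u_{B(x,\rho)}\|_{x,\rho}\le CN(\rho/\sqrt t)^\delta ,
\end{equation}
with $C$ independent of $\delta$ and $\sigma$. Indeed, $3t/4\le t'\le t$, so
$\|g\|_{x,\sqrt{t'}}\le C$. For $\rho\le R\le\sqrt{t'}$, the definition of $N$ gives
$\osc_{B(x,R)}u\le CN(R/\sqrt t)^\delta$. For $R\ge\sqrt{t'}$, Lemma~\ref{basic}(i) gives
$\osc_{B(x,R)}u\le CR/\sqrt t$. In both cases the oscillation is at most
$CN(\rho/\sqrt t)^\delta R/\rho$, and \eqref{claim} follows from \eqref{osc}.

Now let $J\ge1$ be an integer, and suppose that $\sigma\le s\le\Lambda^{-J}/2$. Let $a$ be an
atom on $B(x,r)$, where $r=s\sqrt t$. By \eqref{W} there is $0\le k<J$ with
$w_a(r_k)\le CA/J$. Take $\rho=r_k$ above. Since $P_{\rho^2}1=1$ and $a$ has integral zero,
$$
|(P_tg,a)|=\big|\big(P_{\rho^2}(u-u_{B(x,\rho)}),a\big)\big|
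\le\frac{C_2A}J\,N\Lambda^{J\delta}s^\delta ,
$$
where $C_2\ge1$ does not depend on $A$, $J$, $\delta$ or $\sigma$. Choose
$J=\lceil4C_2A\rceil$, and then $\delta=c/A$ with $c$ so small that $\Lambda^{J\delta}\le2$.
We obtain $s^{-\delta}\Phi(s)\le N/2$ for these $s$. For $\Lambda^{-J}/2<s\le1$ we have
$s^{-\delta}\Phi(s)\le4\Phi_0$. Thus $N\le\max\{4\Phi_0,N/2\}$, so $N\le4\Phi_0$.
Finally let $\sigma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equal}]
By Theorem~\ref{embed}(i), (b) implies (a).

Assume (a). Then $(I-P_t)^M1=0$ and $W<\infty$. Fix $t$, suppose that
$(I-P_t)^m1=0$ for some $m\ge2$, and let $u=(I-P_t)^{m-1}1$. For every integer $k\ge1$,
$$
u=P_{kt}u=(I-P_t)^{m-1}P_{kt}1,
$$
so $\|u\|_{x,\sqrt{kt}}\le C/k$ by Lemma~\ref{basic}(ii). For any atom $a$ it follows that
$|(u,a)|\le Cw_a(\sqrt{kt})/k$, which tends to zero as $k\to\infty$. Hence $u$ is
constant, and the bound on its norms shows that $u=0$. By descending induction
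$(I-P_t)1=0$, which gives (b).

Assume (c), and let $a$ be an atom on $B(x,r)$. Since $\|a\|_1\le1$ and $\int a\,d\mu=0$,
condition \eqref{H2} gives $m_a(\rho)\le C_H(r/\rho)^\delta$ for $\rho\ge r$. So \eqref{D2}
holds with $A'=2C_H/\delta$, and (b) follows from Theorem~\ref{embed}(ii).

Assume (b). By Proposition~\ref{iter} and \eqref{triv},
$$
\osc_{B(x,r)}P_tg\le4\Phi_0(r/\sqrt t)^\delta V(x,\sqrt t)^{-1/2}\|g\|_2,\qquad r\le\sqrt t,
$$
and $\av{P_tg}_{B(x,\sqrt t)}\le CV(x,\sqrt t)^{-1/2}\|g\|_2$. Campanato's argument
\cite{Ca}, that is, summing the differences of the means on dyadically shrinking
balls, now gives \eqref{H2} with $C_H=C\Phi_0/\delta$.

In setting (I) this constant can be improved. If $0<\rho=d(x,x')\le\sqrt t/2$, write
$P_tg-u_{B(x,\rho)}=P_{\rho^2}(u-u_{B(x,\rho)})$ with $u=P_{t-\rho^2}g$. By \eqref{sup},
\eqref{claim} and the continuity of $P_tg$,
$$
|P_tg(x)-P_tg(x')|\le C\Phi_0(\rho/\sqrt t)^\delta\|g\|_{x,\sqrt t}.
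$$
If $\sqrt t/2<\rho\le\sqrt t$, this is immediate from \eqref{sup}. Since $\Phi_0\le C$, the
proof is complete.
\end{proof}

\begin{cor}\label{forced}
In setting {\rm (II)}, suppose that the seminorms of $\BL$ and $\BMO_{L^*}$ are both
equivalent on $L^2$ to that of $\BMO$. Then $P_t$ has a kernel satisfying \eqref{G}.
\end{cor}

\begin{proof}
By Theorem~\ref{equal}, $L$ and $L^*$ satisfy \eqref{H2}. In this proof the constants may
depend on $C_H$ and $\delta$. If $\|g\|_2\le V(x,\sqrt t)^{1/2}$ and $0<s\le1$, then
$$
|P_tg(x)|\le\av{P_tg}_{B(x,s\sqrt t)}+Cs^\delta .
$$
Taking $s=1$ gives $|P_tg(x)|\le C$. If $g$ also vanishes on $B(x,\lambda\sqrt t)$ with
$\lambda\ge2$, then by \eqref{DG} the right side is at most
$Cs^{-n/2}e^{-c\lambda^2}+Cs^\delta$, and we take $s=e^{-c\lambda^2/n}$. Hence
$P_tg(x)=(g,k_{t,x})$, where
$$
\|k_{t,x}\|_{L^2(X\setminus B(x,\lambda\sqrt t))}\le CV(x,\sqrt t)^{-1/2}e^{-c'\lambda^2},
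\qquad\lambda\ge0.
$$
The same holds for the corresponding functions $k^*_{t,y}$ of $P_t^*$. The kernel of $P_{2t}$
is $(k^*_{t,y},k_{t,x})$. Each point of $X$ is at distance at least $d(x,y)/2$ from $x$ or
from $y$, so \eqref{G} follows from the Cauchy--Schwarz inequality and \eqref{vol}.
\end{proof}

\section{Comparison of the spaces under Gaussian bounds}

In this section we work in setting (I), so $D_t=I-P_t$. For a ball $B$ put
$$
\omega_B(t)=\frac1{\mu(B)^2}\int_B\int_B\|p_t(x,\cdot)-p_t(x',\cdot)\|_1\,d\mu(x)\,d\mu(x').
$$
On $X$, condition \eqref{D} means that $\sup_B\int_{r_B^2}^\infty\omega_B(t)\,dt/t<\infty$.
Condition \eqref{H} is read with $d(x,x')$ in place of $|x-x'|$ and
$(V(x,\sqrt t)V(y,\sqrt t))^{-1/2}$ in place of $t^{-n/2}$. Apart from the claims about
\eqref{H} in part (i) below, constants may now depend on $L$.

\begin{theorem}\label{sets}
{\rm (i)} \eqref{D} is equivalent to \eqref{D2}, and \eqref{H} is equivalent to \eqref{H2}.

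{\rm (ii)} Under \eqref{D}, every $f\in\BL$ can be written as $f=b+k$, with $k\in\KL$ and
$\|b\|_{\BMO}\le C\|f\|_{\BL}$.

{\rm (iii)} If \eqref{C} holds and $\BL\subseteq\BMO+\KL$ as sets, then $\BL\emb\BMO$.
\end{theorem}

We first prove an approximation lemma.

\begin{lemma}\label{approx}
Assume \eqref{D}. Let $f\in\BL$ and $b_K=f-P_{2^K}f$ for $K\in\mathbb Z$. Then
$\|b_K\|_{\BMO}\le C\|f\|_{\BL}$, and $b_K-(b_K)_{B_o}$ converges in $L^2_{\rm loc}$ as
$K\to\infty$.
\end{lemma}

\begin{proof}
Let $\|f\|_{\BL}\le1$. Given a ball $B$ of radius $r$, choose $j$ with
$r^2\le2^{j-1}<2r^2$. For $K\le j$, the mean of $|b_K|$ on $B$ is at most $C$ by
\eqref{cover}. For $K>j$,
$$
b_K=b_j+\sum_{k=j}^{K-1}P_{2^{k-1}}g_k,\qquad g_k=P_{2^{k-1}}D_{2^k}f,
$$
and $\|g_k\|_\infty\le C$ by \eqref{sup} and \eqref{cover}. The $L^1$ mean oscillation of
the $k$th term on $B$ is at most $C\omega_B(2^{k-1})$. By the semigroup law,
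$\omega_B(t')\le C\omega_B(t)\le C'$ for $t'\ge t$. Hence \eqref{D} gives
$\sum_{k\ge j}\omega_B(2^{k-1})\le C$. This proves the BMO bound and the convergence in
$L^1_{\rm loc}$. By the John--Nirenberg inequality the sequence is bounded in
$L^4_{\rm loc}$, so it converges in $L^2_{\rm loc}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sets}]
(i) Assume \eqref{D}. If $f\in L^2$, then $P_tf\to0$ uniformly on balls as $t\to\infty$,
by \eqref{sup} and \eqref{triv}. So Lemma~\ref{approx} gives $\BL\emb\BMO$, and
\eqref{D2} follows from Theorem~\ref{embed}.

Conversely, assume \eqref{D2}, so that $W<\infty$. Fix $B=B(x_0,r)$ and define
$$
\mathcal N(\varphi)=\int_{r^2}^\infty\|P_t^*\varphi\|_1\frac{dt}t\in[0,\infty],
\qquad\varphi\in L^1.
$$
For an atom $a$ we have $\|P^*_{\rho^2}a\|_1\le\min\{C,w_a(\rho)\}$. Thus
$\mathcal N(a)\le C(j+W)$ when $a$ is an atom on $2^jB$.

Let $k_{t,x}=\overline{p_t(x,\cdot)}$, $\theta(x)=\int k_{r^2,x}\,d\mu$ and
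$\chi=\chi_B/\mu(B)$. For $x\in B$ the function $\varphi_x=k_{r^2,x}-\theta(x)\chi$ has
integral zero and is bounded by $C\mu(B)^{-1}e^{-c\,d(x_0,\cdot)^2/r^2}$. By the usual
decomposition of a molecule \cite{CW}, $\varphi_x=\sum_{j\ge0}\lambda_ja_j$, where $a_j$ is an atom on
$2^jB$ and $|\lambda_j|\le C2^{-j}$. Hence $\mathcal N(\varphi_x)\le C$.

For a bounded atom $a$ on $B$,
$$
P^*_{r^2}a=\Big(\int a\theta\,d\mu\Big)\chi+\int_Ba(x)\varphi_x\,d\mu(x).
$$
Since $\mathcal N(P^*_{r^2}a)\le C\mathcal N(a)\le C$, we get
$\mathcal N\big((\int a\theta\,d\mu)\chi\big)\le C$. Taking the supremum over $a$ gives
$$
\frac{\mathcal N(\chi)}{\mu(B)}\int_B|\theta-\theta_B|\,d\mu\le C,
$$
with the convention $\infty\cdot0=0$. Now
$k_{r^2,x}-k_{r^2,x'}=(\theta(x)-\theta(x'))\chi+\varphi_x-\varphi_{x'}$, so the mean of
$\mathcal N(k_{r^2,x}-k_{r^2,x'})$ over $B\times B$ is at most $C$. As
$P_t^*k_{r^2,x}=k_{t+r^2,x}$, this says that
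$\int_{r^2}^\infty\omega_B(t+r^2)\,dt/t\le C$. Since $\omega_B$ is bounded, \eqref{D} follows.

Next, \eqref{H2} at time $t/2$, applied to $g=p_{t/2}(\cdot,y)$, gives \eqref{H} with
the same exponent and with constant $C(1+C_H)$; for $d(x,x')>\sqrt{t/2}$ one uses \eqref{G}.
Conversely, the geometric mean of \eqref{H} and \eqref{G} gives
\begin{equation}\label{mean}
|p_t(x,y)-p_t(x',y)|\le CC_H^{1/2}\Big(\frac{d(x,x')}{\sqrt t}\Big)^{\delta/2}
\frac{e^{-c\,d(x,y)^2/t}}{V(x,\sqrt t)} .
\end{equation}
This implies \eqref{H2} with exponent $\delta/2$ and constant $CC_H^{1/2}$.

\smallskip
(ii) Let $\|f\|_{\BL}\le1$. We first show that
\begin{equation}\label{vanish}
\|D_sP_Tf\|_\infty\to0\quad\text{as }T\to\infty,\text{ for each }s>0.
\end{equation}
For an integer $m\ge1$ we have $mD_s=D_{ms}+\sum_{0<i<m}D_{is}D_s$. By \eqref{sup} and
\eqref{cover}, $\|P_\tau D_\sigma f\|_\infty\le C$ whenever $\tau\ge\sigma$. So for
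$T\ge2ms$, using \eqref{sup2},
$$
m\|D_sP_Tf\|_\infty\le\|P_TD_{ms}f\|_\infty
+\sum_{0<i<m}\|D_{is}P_{T/2}(P_{T/2}D_sf)\|_\infty\le C+C\frac{m^2s}T.
$$
Letting $T\to\infty$ and then $m\to\infty$ proves \eqref{vanish}.

Let $c_K=(b_K)_{B_o}$ and $b=\lim(b_K-c_K)$, as in Lemma~\ref{approx}. Then
$\|b\|_{\BMO}\le C$. By \eqref{chain} the sequence has a uniform polynomial bound, so
$D_s(b_K-c_K)\to D_sb$. By \eqref{vanish}, $D_sb_K\to D_sf$. Hence
$$
c_KD_s1\to D_s(f-b)\quad\text{in }L^2_{\rm loc},\text{ for every }s>0.
$$
If \eqref{C} holds, this shows that $f-b\in\KL$. Otherwise $D_s1\ne0$ for some $s$. Then $c_K$
converges to a constant $c_\infty$, and $f-(b+c_\infty)\in\KL$.

\smallskip
(iii) Let $E$ be the Banach space of all $f$ with
$\|f\|_E=\|f\|_{o,1}+\|f\|_{\BL}<\infty$. The subspace $\KL\cap E$ is closed. With the norm
$\|b\|_{\BMO}+|b_{B_o}|$, the space BMO is a Banach space, and it embeds in $E$ by
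\eqref{osc} and Theorem~\ref{embed}(i). By hypothesis the addition map
$\BMO\times(\KL\cap E)\to E$ is onto, hence open.

Let $f\in L^2\cap\BL$. Applying this to $f-f_{B_o}$, and recalling that $1\in\KL$, we
can write $f=b+k$ with $k\in\KL$ and $\|b\|_{\BMO}\le C\|f-f_{B_o}\|_E$. For every $T$ we have
$k=P_Tf-P_Tb$. Fix a ball $B$. As $T\to\infty$, $P_Tf\to0$ uniformly on $B$. When
$B\subseteq B(o,\sqrt T)$, \eqref{C}, \eqref{sup} and \eqref{osc} give
$\osc_BP_Tb\le C\|b\|_{\BMO}$. Therefore $\|k\|_{\BMO}\le C\|b\|_{\BMO}$, and
\begin{equation}\label{apriori}
\|f\|_{\BMO}\le C\|f\|_{\BL}+C\|f-f_{B_o}\|_{o,1},\qquad f\in L^2\cap\BL.
\end{equation}

We remove the last term by the compactness argument of Peetre's lemma. If the embedding
fails, there are $f_i\in L^2$ with $\|f_i\|_{\BMO}=1$ and $\|f_i\|_{\BL}\to0$. Put
$h_i=f_i-(f_i)_{B_o}$. These functions are bounded in $L^4_{\rm loc}$, and
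$\av{h_i}_{B(o,R)}\le C\log(2R)$ for $R\ge1$ by \eqref{chain}. Passing to a subsequence, we
may assume that $h_i\to h$ weakly in $L^2$ of every ball. By \eqref{G}, $P_1h_i\to P_1h$
pointwise and boundedly on balls. Also $h_i-P_1h_i=D_1f_i\to0$ in $L^1_{\rm loc}$. So
$h_i\to h$ in $L^1_{\rm loc}$. By the two uniform bounds, the convergence also holds in
$L^2_{\rm loc}$ and in the norm $\|\cdot\|_{o,1}$.

Applying \eqref{apriori} to $f_i-f_j$, we see that $h_i\to h$ in BMO. Thus
$\|h\|_{\BMO}=1$, and $h\in\KL$ by Theorem~\ref{embed}(i). Moreover,
$$
\osc_{B(o,R)}h\le\|h-h_i\|_{\BMO}+V(o,R)^{-1/2}\|f_i\|_2
$$
for every $i$, so $\osc_{B(o,R)}h\to0$ as $R\to\infty$. The function $h-h_{B(o,R)}$ is fixed by
$P_{R^2}$. Hence \eqref{sup} and \eqref{osc} give
$$
\|h-h_{B(o,R)}\|_{L^\infty(B(o,R))}\le C\sup_{R'\ge R}\osc_{B(o,R')}h\to0 .
$$
So $h$ is constant, which contradicts $\|h\|_{\BMO}=1$.
\end{proof}

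\begin{proof}[Proof of Theorem~\ref{main}]
The equivalence in (i) follows from Theorems~\ref{embed}(ii) and \ref{sets}(i). For
$b\in\BMO$ and $r=r_B$ we have $D_{r^2}b=b_BD_{r^2}1+D_{r^2}(b-b_B)$. By Lemma~\ref{basic}(i)
and \eqref{osc}, the mean of $|D_{r^2}(b-b_B)|$ on $B$ is at most $C\|b\|_{\BMO}$. Together with
Theorem~\ref{sets}(ii), this gives the formula for $\BL$. Part (ii) follows from this formula and
Theorems~\ref{equal} and \ref{sets}. Part (iii) follows from Theorem~\ref{equal} and the constants
found in the proof of Theorem~\ref{sets}(i).
\end{proof}

\noindent{\bf Remarks.}
(i) The proof shows that Theorem~\ref{main} holds on every space satisfying \eqref{vol}.

(ii) In Case 1, every $k\in\KL\cap\BMO$ is constant. Indeed, for an atom $a$ on $B(x,r)$,
\eqref{osc} gives $|(k,a)|\le Cw_a(r_j)\|k\|_{\BMO}\to0$ as $j\to\infty$. So the natural map
$\BMO/\mathbb C\to\BL/\KL$ is an isomorphism of Banach spaces.

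(iii) When \eqref{C} fails, our classification concerns the seminorms, and we do not
characterize the bare inclusions of sets. The two questions differ. Let $h>0$ be a smooth
non-constant function on $\RR^n$, equal to $1$ outside a compact set, and let
$P_t=he^{-t\Delta}h^{-1}$, where $\Delta=-\sum_j\partial_j^2$. Multiplication by $h^{\pm1}$
preserves BMO, so $\BL=\BMO+\KL$ as sets. But $1\notin\KL$, so \eqref{C} fails. Condition
\eqref{D} also fails, since it forces bounded elements of $\KL$ to be constant, while $h\in\KL$.

\section{Applications and examples}

\subsection{Hardy spaces and the Poincar\'e inequality}
Let $X$ be a complete, connected, non-compact Riemannian manifold with doubling measure,
and let $L$ be its non-negative Laplace--Beltrami operator. Then \eqref{vol}, \eqref{DG} and
\eqref{C} hold; see \cite{Gr,SC}. We use setting (II), since \eqref{G} is not assumed. The
Hardy space $H^1_L$ is defined by the norm $\|S_Lg\|_1$, where
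$$
S_Lg(x)=\Big(\int_0^\infty\int_{B(x,t)}|t^2Le^{-t^2L}g(y)|^2
\frac{d\mu(y)}{V(x,t)}\frac{dt}t\Big)^{1/2}.
$$
Let $H^1$ be the atomic Hardy space of Coifman and Weiss \cite{CW}.

\begin{theorem}\label{poincare}
The following are equivalent:

{\rm (a)} the seminorms of $\BMO$ and $\BL$ are equivalent on $L^2$;

{\rm (b)} $H^1_L=H^1$, with equivalent norms;

{\rm (c)} $\int_B|f-f_B|^2d\mu\le Cr_B^2\int_B|\nabla f|^2d\mu$ for all balls $B$ and all smooth $f$.
\end{theorem}

\begin{proof}
The implication from (c) to (b) is proved in \cite[Section 8]{AMR}.

Assume (b). The duality theorem of \cite{HLMMY} contains the inequality
$|(f,g)|\le C\|f\|_{\BL}\|S_Lg\|_1$ for $f\in L^2\cap\BL$ and $g\in L^2\cap H^1_L$. Taking $g$
to be an atom gives $\BL\emb\BMO$. Since \eqref{C} holds, (a) follows.

Assume (a). By Theorem~\ref{equal}, Corollary~\ref{forced} and Theorem~\ref{sets}(i), the heat
kernel satisfies \eqref{G} and \eqref{H}. The rest of the argument is standard; compare \cite{Co}. By
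\eqref{C} and \eqref{G} there is $\lambda$ such that
$\int_{B(x,\lambda\sqrt t)}p_t(x,y)\,d\mu(y)\ge1/2$ for all $x,t$. Hence
$$
p_{2t}(x,x)=\int p_t(x,y)^2d\mu(y)\ge\frac1{4V(x,\lambda\sqrt t)}.
$$
By \eqref{H} there is $\varepsilon>0$ such that $p_t(x,y)\ge c/V(x,\sqrt t)$ for
$d(x,y)\le\varepsilon\sqrt t$. Chaining along geodesics gives the Gaussian lower bound.
By the theorem of Grigor'yan and Saloff-Coste \cite[Chapter 5]{SC}, two-sided Gaussian bounds
are equivalent to doubling together with (c).
\end{proof}

\subsection{Laplacians with boundary conditions on a hyperplane}
Let $\Delta_D$, $\Delta_N$ and $\Delta_{DN}$ be the operators of \cite{DDSY}. They act
separately on the two half spaces $\{\pm x_n>0\}$, with Dirichlet, Neumann, or one condition of each kind, and their
kernels are given by reflection.

The kernel of $\Delta_D$ vanishes at $x_n=0$ and satisfies \eqref{H} with $\delta=1$, while
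$P_t1(x)={\rm erf}(|x_n|/2\sqrt t)$. This is Case 3. By Theorem~\ref{main}(i), the space
consists, modulo $\KL$, of the BMO functions whose means on balls centred on the hyperplane
are bounded. The operator $\Delta_N$ satisfies \eqref{C}, but its kernel jumps across the
hyperplane. This is Case 2. For $\Delta_{DN}$, condition \eqref{C} fails, and
$\|p_t(x,\cdot)-p_t(x',\cdot)\|_1\ge1$ for all $t$ when $x$ and $x'$ lie on opposite sides.
This is Case 4. We thus recover the classification in \cite[Theorem 4.1]{DDSY}.

\subsection{Sharpness of the conditions}
We use the following consequence of \cite{St}. Consider a regular Dirichlet form
$\int|\nabla u|^2v\,dx$ on $L^2(\RR^n,v'dx)$, where $v$ and $v'$ are comparable to the same
Muckenhoupt $A_2$ weight. Then doubling and the Poincar\'e inequality hold \cite{FKS}.
Consequently the heat kernel with respect to $v'dx$ satisfies \eqref{C}, two-sided Gaussian
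bounds, and an estimate of the form \eqref{mean}.

\begin{example}
Let $1\le b\le2$ be a measurable non-constant function on $\RR^n$, and let $L=b\Delta$. Then $L$ is in
Case 1 and $L^*$ is in Case 4.
\end{example}

\begin{proof}
The operator $L$ is associated with the form $\int|\nabla u|^2dx$ on $L^2(dx/b)$. So it
satisfies \eqref{gauss}, \eqref{C} and \eqref{H}. Its adjoint semigroup in $L^2(dx)$ is
$P_t^*f=b^{-1}P_t(bf)$. Since $b$ is bounded and not constant, $b\notin\KL$, so \eqref{C}
fails for $L^*$. The bounded non-constant function $1/b$ is fixed by $P_t^*$, so \eqref{D}
fails for $L^*$ as well.
\end{proof}

\begin{example}
Let $n\ge3$, $\beta>0$, $h(x)=(\log(e+|x|^2))^\beta$ and $L=\Delta+U$, where $U=-\Delta h/h$.
The potential is smooth and bounded, and
$$
U(x)\sim\frac{\beta(n-2)}{|x|^2\log|x|}\qquad\text{as }|x|\to\infty.
$$
The operator $L$ satisfies \eqref{gauss}, and \eqref{H} fails for every $\beta$. It is in Case 3 if $\beta>1$,
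and in Case 4 if $\beta\le1$.
\end{example}

\begin{proof}
Put $\eta(s)=(\log(e+s^2))^\beta$. The means of $h$ and $h^{\pm2}$ on $B(x,r)$ are comparable to the
corresponding powers of $\eta(|x|+r)$, so $h^2\in A_2$. Let $q_t$ be the heat kernel of the form
$\int|\nabla u|^2h^2dx$ on $L^2(h^2dx)$. Then $p_t(x,y)=h(x)h(y)q_t(x,y)$, and $q_t(x,y)$ is
bounded above and below by expressions of the form
$$
\frac{Ct^{-n/2}e^{-c|x-y|^2/t}}{\eta(|x|+\sqrt t)\,\eta(|y|+\sqrt t)}.
$$
This gives \eqref{gauss} and $\int h(y)q_t(x,y)\,dy\approx1/\eta(|x|+\sqrt t)$. In particular
$P_t1\to0$ pointwise, so \eqref{C} fails.

Let $x,x'\in B=B(x_0,r)$ and $t\ge4r^2$. We have
$$
p_t(x,y)-p_t(x',y)=(h(x)-h(x'))h(y)q_t(x,y)+h(x')h(y)\big(q_t(x,y)-q_t(x',y)\big).
$$
The $L^1(dy)$ norm of the second term is $O((r/\sqrt t)^\varepsilon)$ for some $\varepsilon>0$.
That of the first is comparable to $|h(x)-h(x')|/\eta(|x_0|+\sqrt t)$. This decays only
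logarithmically in $t$, so \eqref{mean}, and with it \eqref{H}, fails. It also follows that \eqref{D}
holds if and only if
$$
\frac1{|B|}\int_B|h-h_B|\,dx\cdot\int_r^\infty\frac{ds}{s\,\eta(|x_0|+s)}
$$
is bounded over all balls. For $\beta\le1$ the second integral diverges. For $\beta>1$ put
$\rho=e+|x_0|+r$. The first factor is at most $C(r/\rho)(\log\rho)^{\beta-1}$. The second is at most
$C(\log\rho)^{-\beta}\big(\log(\rho/r)+\log\rho\big)$. Their product is bounded.
\end{proof}

The potentials in the last example are all comparable near infinity. So the embedding
$\BL\emb\BMO$ for a Schr\"odinger operator can depend on the exact size of the coupling constant.

\end{document}
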